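# Deformed rectangular matrices with applications in panel regression with too many factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the least squares estimator in an $N\times T$ panel regression with interactive fixed effects, when more factors are fitted than the data contain. Moon and Weidner proved that the surplus factors do not change the limiting distribution if the errors are i.i.d. normal, and left non-normal and correlated errors open. We settle this problem for a large class of error matrices $e$ with separable covariance and slightly more than four moments. The surplus factors are harmless for all admissible regressors if and only if $\|e\|^2\ge \|\mathbb E ee^*\|+\|\mathbb E e^*e\|$ to leading order. This inequality always holds for i.i.d. errors, and for errors that are correlated or heteroskedastic in one direction only. It can fail for independent errors that are heteroskedastic in both directions, and then the rate of convergence can drop from $N^{-1}$ to $N^{-1/2}$. The proof rests on the local behavior of the singular values and vectors of deformed rectangular matrices, and uses no eigenvalue gaps.

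## 1. Introduction

Unobserved common factors are present in many panel data sets in economics and finance. The standard way to control for them is the regression with interactive fixed effects [2]. We observe $N\times T$ matrices $Y,X_1,\dots,X_K$ with

$$Y=\beta^0\cdot X+\Lambda F^*+e,\qquad \beta\cdot X:=\sum_{k=1}^K\beta_kX_k. \tag{1.1}$$

The unknown matrix $\Lambda F^*$ has rank $r$ and may be arbitrarily related to the regressors. The least squares estimator with $R$ factors is

$$\hat\beta_R\in\operatorname*{argmin}_{\beta}\ \min_{\operatorname{rank}M\le R}\|Y-\beta\cdot X-M\|_F^2=\operatorname*{argmin}_{\beta}\sum_{j>R}s_j^2(Y-\beta\cdot X), \tag{1.2}$$

where $s_1\ge s_2\ge\cdots$ are the singular values.

When $R=r$, the limiting distribution of $\sqrt{NT}(\hat\beta_r-\beta^0)$ is known from Bai [2] and Moon and Weidner [18]. In practice $r$ is unknown. It can be estimated [3], but too small a value can make $\hat\beta_R$ inconsistent, so it is natural to choose $R$ generously. This leads to the question whether

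$$\sqrt{NT}\,(\hat\beta_R-\hat\beta_r)\to0\quad\text{in probability for } R>r. \tag{1.3}$$

Moon and Weidner [17, Theorem 3.1] proved (1.3) for fixed $R$ and i.i.d. normal errors. Each of their regressors is the sum of an exogenous matrix of bounded rank, an exogenous matrix of norm $O_P(N^{3/4})$, and a filter of past errors. Normality is used to verify conditions on the eigenvectors and eigenvalue gaps of the error matrix. They expected the result to hold more generally, and supported this by simulations with non-normal and correlated errors. They also gave an example, with a spiked error covariance in both directions, in which $\hat\beta_R$ converges only at the rate $N^{-1/2}$.

Later work obtains robustness to the number of factors from other estimators. Examples are diversified projections [12], modified principal components in the pure factor model [5], and the debiased estimator with bias-aware confidence intervals of [1]. To our knowledge, (1.3) has remained open even for i.i.d. non-normal errors.

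In this paper $K$ and $r$ are fixed, $\tau\in(0,1)$ is a small constant, and $\tau\le N/T\le\tau^{-1}$. The errors have a cross-sectional covariance $\Sigma$ and a serial covariance $\Gamma$. For $z\in\mathbb C^+$, let $m_1,m_2\in\mathbb C^+$ solve

$$m_1=-\frac1{zT}\operatorname{Tr}\Sigma(1+m_2\Sigma)^{-1},\qquad m_2=-\frac1{zT}\operatorname{Tr}\Gamma(1+m_1\Gamma)^{-1}. \tag{1.4}$$

These are Stieltjes transforms of measures with a common right edge $\lambda_+$, which is the deterministic location of $\|e\|^2/T$. They extend continuously to $\lambda_+$, and (see [9, 19])

$$\ell_1^+:=-1/m_2(\lambda_+)>\|\Sigma\|,\qquad \ell_2^+:=-1/m_1(\lambda_+)>\|\Gamma\|.$$

**Assumption 1.1.** We have $e=\Sigma^{1/2}Z\Gamma^{1/2}$, and the following hold.

1. The entries $z_{it}$ of $Z$ are i.i.d. with mean $0$, variance $1$ and $\mathbb E|z_{it}|^{4+\tau}\le\tau^{-1}$.
2. $\Sigma$ and $\Gamma$ are deterministic, positive semidefinite and of norm at most $\tau^{-1}$. At least a fraction $\tau$ of the eigenvalues of each exceed $\tau$.
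3. $\Sigma$ is diagonal, or $\Gamma$ is diagonal, or $\mathbb Ez_{it}^3=0$.
4. The edge is regular: $\|\Sigma\|\le(1-\tau)\ell_1^+$ and $\|\Gamma\|\le(1-\tau)\ell_2^+$.

Conditions 3 and 4 are those of the local law in [19]. Condition 4 excludes further factors hidden in the errors.

**Assumption 1.2.**

1. $\Lambda F^*$ is deterministic, and its $r$ nonzero singular values lie in $[\tau\sqrt{NT},\tau^{-1}\sqrt{NT}]$.
2. We have $X_k=X_k^0+\sum_l\Phi_{kl}\,e\,\Psi_{kl}$, where $X_k^0,\Phi_{kl},\Psi_{kl}$ are deterministic and
$$\|X_k^0\|_F\le\tau^{-1}\sqrt{NT},\qquad \sum_l\|\Phi_{kl}\|\|\Psi_{kl}\|\le\tau^{-1}.$$
If the sums over $l$ are present, then $\Gamma$ is diagonal and every $\Psi_{kl}$ has zero diagonal.
3. For a given $\bar R\ge r$, with probability $1-o(1)$,
$$\min_{|\alpha|=1}\sum_{j>\bar R+r}s_j^2(\alpha\cdot X)\ge\tau NT. \tag{1.5}$$

Conditions 1 and 3 are the strong factor and non-collinearity conditions of [17]. Condition 2 covers lagged dependent variables, for which the $\Psi_{kl}$ are strictly triangular. It places no structure on the exogenous part $X_k^0$.

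We next outline the argument. Put

$$E=\frac e{\sqrt T},\quad S=\frac{\Lambda F^*}{\sqrt T},\quad A_k=\frac{X_k^0}{\sqrt{NT}},\quad L_k=\sum_l\Phi_{kl}E\Psi_{kl},\quad B_k=A_k+\frac{L_k}{\sqrt N}.$$

In the variable $t=\sqrt N(\beta-\beta^0)$, the objective in (1.2) is $T\mathcal L_R(t)$, where

$$\tilde S(t):=S+E-t\cdot B,\qquad \mathcal L_R(t):=\sum_{j>R}s_j^2(\tilde S(t))=\mathcal L_r(t)-\sum_{j=r+1}^Rs_j^2(\tilde S(t)). \tag{1.6}$$

Thus the surplus factors see the largest non-outlier singular values of the deformed rectangular matrix $S+E$. Ding [10] analyzed such matrices by a self-adjoint linearization, followed by a resolvent identity that reduces the deformation to a $2r\times2r$ matrix controlled by the isotropic local law. That analysis builds on [6, 7, 15]. It locates the outliers and shows that the non-outlier singular vectors have small overlap with the signal. We use both parts of this picture, on two different scales.

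On the scale $|t|\sim N^{-1/2}$, the function $\mathcal L_r$ varies by $N^{-1}$. We must therefore show that the surplus singular values move by $o(N^{-1})$, although Weyl's inequality only gives $O(N^{-1/2})$. The resolvent identity controls the large singular values of the regressors. The remaining part has full rank, and we control it by showing that a much larger multiple of it moves $\|E\|$ only to second order. Both estimates are quadratic form inequalities, so no eigenvalue gap is needed.

On the scale $|t|\sim1$, the matrix $t\cdot B$ can create a new outlier, which a surplus factor then absorbs. A singular value $d$ of $t\cdot B$ adds $d^2$ to the objective. Absorbing the outlier saves the distance from its square to $\lambda_+$. By a convexity argument, the saving can exceed the cost only if it does so as $d\to\infty$. This produces the quantity

$$\Delta:=\frac{\|\Sigma\|\operatorname{Tr}\Gamma+\|\Gamma\|\operatorname{Tr}\Sigma}{T}-\lambda_+=\frac{\|\mathbb Eee^*\|+\|\mathbb Ee^*e\|-\|e\|^2}{T}+o_P(1). \tag{1.7}$$

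Our main contributions are the following.

(i) We prove (1.3) for non-normal, correlated and heteroskedastic errors. The result is uniform in $R$ up to a small power of $N$, and it removes the structural condition on the exogenous regressors in [17].

(ii) We show that $\limsup\Delta\le0$ is necessary and sufficient for (1.3) to hold for all admissible designs. A localized estimator satisfies (1.3) without this condition.

Section 2 states the main results, and Section 3 discusses their statistical use. Section 4 collects the tools, and Section 5 proves the theorems. Auxiliary proofs are in the supplement.

**Conventions.** The constants $c,C>0$ depend only on $\tau,K,r$. We write $A^*$ for the transpose, $\|A\|$ for the operator norm, $\langle A,B\rangle=\operatorname{Tr}A^*B$ and $\|A\|_{(n)}^2=\sum_{j\le n}s_j^2(A)$. Eigenvalues $\lambda_j$ are in decreasing order. We put $s_+=\sqrt{\lambda_+}$ and $\Delta_+=\max(\Delta,0)$. An event holds *with high probability* if, for every fixed $C_0$, its probability is at least $1-N^{-C_0}$ for large $N$, uniformly in the deterministic vectors and matrices involved.

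## 2. Main results

Throughout, $\epsilon>0$ is a small constant depending only on $\tau$. It is fixed in Section 4. We begin with the singular values.

**Theorem 2.1.** *Suppose that Assumption 1.1 and conditions 1 and 2 of Assumption 1.2 hold. With probability $1-o(1)$, for all $r<j\le N^{\epsilon}$ and all $|t|\le N^{-5\epsilon}$,*

$$|s_j(\tilde S(t))-s_j(\tilde S(0))|\le N^{-\epsilon/2}\,(|t|^2+N^{-1}). \tag{2.1}$$

For a constant $c_*>0$, let $\hat\beta_R^{\rm loc}$ be any minimizer of the objective in (1.2) over the ball $|\beta-\beta^0|\le c_*N^{-1/2}$.

**Theorem 2.2.** *Suppose that Assumptions 1.1 and 1.2 hold with $\bar R\le N^{\epsilon/4}$. If $c_*$ is small enough, then $\hat\beta_r-\beta^0=O_P(N^{-1})$ and*

$$\max_{r\le R\le\bar R}\sqrt{NT}\,|\hat\beta_R^{\rm loc}-\hat\beta_r|\to0\quad\text{in probability.}$$

The behavior of the least squares estimator itself is decided by the sign of $\Delta$.

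**Theorem 2.3.** *Suppose that Assumption 1.1 holds.*

*(1) If $\limsup\Delta\le0$, then for every design satisfying Assumption 1.2 with $\bar R\le N^{\epsilon/4}$,*

$$\max_{r\le R\le\bar R}\sqrt{NT}\,|\hat\beta_R-\hat\beta_r|\to0\quad\text{in probability.} \tag{2.2}$$

*(2) Suppose that $\Delta\ge\delta>0$ along a subsequence, and fix $R>r\ge0$. Then there are a factor matrix of rank $r$ and a single deterministic regressor, satisfying Assumption 1.2 with $\bar R=R$ and a possibly smaller $\tau$, for which*

$$c\le\sqrt N\,|\hat\beta_R-\beta^0|\le C$$

*with probability $1-o(1)$ along the subsequence. Here $c,C$ may also depend on $\delta$ and $R$.*

**Remark 2.4.** Apart from the event (1.5), all probability bounds in the proof of (2.2) are uniform over the designs in Assumption 1.2. By conditioning, (2.2) with fixed $\bar R$ therefore also holds when $\Lambda F^*$ and the $X_k^0$ are random, independent of $e$, and satisfy the stated bounds in the $O_P$ sense. Together with Proposition 3.1 below, this contains [17, Theorem 3.1].

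**Remark 2.5.** We do not treat weak factors or non-separable covariances, and we have not optimized $\epsilon$.

**Example 2.6.** Let $y=N/T$. By (1.4) and the standard bound $\lambda_+\le\|\Sigma\|\|\Gamma\|(1+\sqrt y)^2$,

$$\frac1T\operatorname{Tr}\Sigma(\ell_1^+-\Sigma)^{-1}=\frac1T\operatorname{Tr}\Gamma(\ell_2^+-\Gamma)^{-1}=\frac{\lambda_+}{\ell_1^+\ell_2^+}\le(1+\sqrt y)^2. \tag{2.3}$$

Hence the edge is regular if, for some fixed $\delta>0$, we have $T^{-1}\operatorname{Tr}\Sigma(\|\Sigma\|+\delta-\Sigma)^{-1}>(1+\sqrt y)^2$, and likewise for $\Gamma$. This holds for a matrix whose top eigenvalue has multiplicity proportional to $N$. By Szegő's theorem, it also holds for a Toeplitz matrix with a fixed Lipschitz spectral density.

## 3. Statistical applications

### 3.1. Inference without the number of factors

The condition on $\Delta$ is automatic in many cases.

**Proposition 3.1.** *We have $\Delta\le0$ if $\Sigma$ or $\Gamma$ is a multiple of the identity. We also have $\Delta\le0$ if*

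$$\frac{\|\Sigma\|}{N^{-1}\operatorname{Tr}\Sigma}+y\,\frac{\|\Gamma\|}{T^{-1}\operatorname{Tr}\Gamma}\le(1+\sqrt y)^2. \tag{3.1}$$

In particular, (2.2) holds for all i.i.d. errors with $4+\tau$ moments, in both static and dynamic panels. Subject to Assumption 1.1, it also holds for dynamic panels with cross-sectional correlation and $\Gamma=I$, and for static panels with serial correlation and $\Sigma=I$.

The estimator (1.2) is unchanged by orthogonal transformations of rows and columns, and by adding zero columns. For strictly exogenous regressors, the polar decomposition therefore extends the result to finite moving averages in time. This includes moving averages of Student variables with five degrees of freedom.

Since (2.2) is uniform in $R$, it applies to any data-dependent choice $\hat R$ with $\mathbb P(r\le\hat R\le\bar R)\to1$. Every limit theorem for $\sqrt{NT}(\hat\beta_r-\beta^0)$, such as those in [2, 18], then holds for $\hat\beta_{\hat R}$ with the same bias and variance.

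### 3.2. Heteroskedasticity in both directions

**Example 3.2.** Let $N=T$ and let $\Sigma=\Gamma$ be diagonal, with one percent of the diagonal entries equal to $4$ and the rest equal to $1$. The errors are independent, and the edge is regular. Apply Lemma 5.1(1) below with $A=0$ and $\ell_1=\ell_2=5$, together with (4.2). This gives

$$\lambda_+\le25\,(0.04+0.99/4)+o(1)=7.1875+o(1).$$

The first term in (1.7) equals $8.24$, so $\Delta>1$ for large $N$. By Theorem 2.3(2), one surplus factor can reduce the rate to $N^{-1/2}$. The regressor constructed in the proof can be taken bounded here. It is a multiple of the indicator of the volatile units in the volatile periods, plus a small idiosyncratic term.

The slow rate found in [17] thus needs neither spiked covariances nor any dependence among the errors. It can be repaired by a preliminary estimator.

**Corollary 3.3.** *Under the assumptions of Theorem 2.2, let $\tilde\beta-\beta^0=o_P(N^{-3/4})$. Let $\check\beta_R$ minimize the objective in (1.2) over $|\beta-\tilde\beta|\le N^{-3/4}$. Then (2.2) holds for $\check\beta_R$, whatever the sign of $\Delta$.*

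Indeed, with probability $1-o(1)$ this ball lies in the ball of Theorem 2.2 and contains every $\hat\beta_R^{\rm loc}$. Its minimizers are then minimizers over the larger ball. The estimator of [1] has rate $N^{-1}$ under the assumptions of that paper, and can serve as $\tilde\beta$.

## 4. Basic tools

For an $N\times T$ matrix $A$, the corresponding bold letter denotes its linearization

$$\mathbf A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad\text{so that}\quad \lambda_j(\mathbf A)=s_j(A)\quad(j\le\min(N,T)).$$

We first reduce to bounded entries. Put $\phi=\tau/20$.

**Lemma 4.1.** *On an enlarged probability space there is a matrix $Z'$ with i.i.d. entries and $\mathbb P(Z'\ne Z)\to0$, such that*

$$\mathbb Ez'_{it}=0,\qquad \mathbb E(z'_{it})^2=1,\qquad \mathbb E(z'_{it})^4\le C,\qquad |z'_{it}|\le2N^{1/2-\phi},$$

*and $|\mathbb E(z'_{it})^3-\mathbb Ez_{it}^3|=o(N^{-1/2})$.*

From now on we replace $Z$ by $Z'$. Let $G(\zeta)=(\mathbf E-\zeta)^{-1}$ and

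$$\Pi=-s_+^{-1}\operatorname{diag}\big((1-\Sigma/\ell_1^+)^{-1},\,(1-\Gamma/\ell_2^+)^{-1}\big).$$

This matrix is real, and Assumption 1.1 gives $c\le-\Pi\le C$.

The next lemma is a weak form of Yang's anisotropic local law and eigenvalue rigidity [19, Section 3, in particular Theorem 3.6]; see also [11, 15]. In (4.1) we have replaced the deterministic limit of $G(\zeta)$ by its value at the edge. This uses the square root bound $|m_i(z)-m_i(\lambda_+)|\le C|z-\lambda_+|^{1/2}$ from the same paper.

**Lemma 4.2.** *There are constants $a,c_0>0$ with the following properties. Fix $\epsilon'>0$ and deterministic unit vectors $u,v\in\mathbb R^{N+T}$. With high probability, for all $\zeta=x+i\eta$ with $|x-s_+|\le c_0$ and $N^{-1+\epsilon'}\le\eta\le c_0$,*

$$|\langle u,(G(\zeta)-\Pi)v\rangle|\le N^{\epsilon'}\Big(N^{-\phi}+|\zeta-s_+|^{1/2}+\frac1{N\eta}\Big). \tag{4.1}$$

*Moreover, with high probability,*

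$$|s_j(E)-s_+|\le N^{-a}\qquad\text{for all } j\le N^{1/2}. \tag{4.2}$$

We decrease $a$ so that $a\le\phi/4$, and we fix $\epsilon=a/20$. For $j>r$, Weyl's inequalities give $s_{j+r}(E)\le s_j(S+E)\le s_{j-r}(E)$. So on the event (4.2),

$$|s_j(\tilde S(0))-s_+|\le N^{-a}\qquad(r<j\le N^\epsilon). \tag{4.3}$$

On the same event, $\|E\|$, $\|L_k\|$ and $\|B_k\|_F$ are at most $C$.

For deformations of full rank we use the following bound. It combines the comparison of Gaussian and free spectra by Bandeira, Boedihardjo and van Handel [4], the universality of the spectrum by Brailovskaya and van Handel [8], and Lehner's formula [16].

**Lemma 4.3.** *Let $H=H_0+\sum_\alpha z_\alpha H_\alpha$. Here $H_0$ and the $H_\alpha$ are deterministic symmetric $n\times n$ matrices, and the $z_\alpha$ are independent with mean $0$ and variance $1$. Suppose that $\|z_\alpha H_\alpha\|\le\varrho$ almost surely, and put*

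$$\mathcal S(M)=\sum_\alpha H_\alpha MH_\alpha,\qquad \sigma^2=\|\mathcal S(I)\|,\qquad v^2=\sup_{\|M\|_F\le1}\sum_\alpha\langle H_\alpha,M\rangle^2.$$

*For every deterministic $M>0$ and every $x\ge0$, with probability at least $1-Cne^{-x}$,*

$$\lambda_1(H)\le\lambda_1\big(M^{-1}+H_0+\mathcal S(M)\big)+C\big(\sqrt{v\sigma}\,(\log n)^{3/4}+v\sqrt x+\varrho^{1/3}\sigma^{2/3}x^{2/3}+\varrho x\big).$$

Next we define the outlier map. For $w>0$, let $\ell_1=\ell_1(w)>\|\Sigma\|$ and $\ell_2=\ell_2(w)>\|\Gamma\|$ be the unique solutions of

$$\frac1T\operatorname{Tr}\Sigma(\ell_1-\Sigma)^{-1}=w=\frac1T\operatorname{Tr}\Gamma(\ell_2-\Gamma)^{-1}. \tag{4.4}$$

Both decrease in $w$. Set

$$p(w)=w\ell_1\ell_2,\qquad D(w)=p(w)\Big(1-\frac{\|\Sigma\|}{\ell_1}\Big)\Big(1-\frac{\|\Gamma\|}{\ell_2}\Big).$$

For white noise, $p=(D+1)(D+y)/D$. This is the outlier location in [6, 10] for a signal with singular value $\sqrt D$.

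We call $w$ *regular* if $\|\Sigma\|\le(1-\tau)\ell_1(w)$ and $\|\Gamma\|\le(1-\tau)\ell_2(w)$. Put $w_+=\lambda_+/(\ell_1^+\ell_2^+)$. By (2.3), $\ell_i(w_+)=\ell_i^+$ and $p(w_+)=\lambda_+$. Every $w\le w_+$ is regular. Since $w\ell_2\ge T^{-1}\operatorname{Tr}\Gamma$, we have $p(w)\ge c$ for all $w$, and hence $D_+:=D(w_+)\ge c$.

**Lemma 4.4.** *The function $D$ is continuous and tends to infinity as $w\downarrow0$. For all $0<w\le w_+$,*

$$p(w)\le\lambda_++D(w)+\Delta_+.$$

The following inequality replaces the gap conditions of [17]. It is a relative form bound in the spirit of [13, 14].

**Lemma 4.5.** *Let $H$ and $V$ be symmetric, let $\mu=\lambda_j(H)$ and let $\theta\ge0$. If $\pm V\le\theta+\frac12|H-\mu|$, then $|\lambda_j(H+V)-\mu|\le\theta$.*

The last lemma removes the strong factors. Part (1) is a form of the expansion used in [17, 18], which comes from Kato's perturbation theory [14].

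**Lemma 4.6.** *Let $S$ have rank $r\ge1$, smallest nonzero singular value $d$, and $\|S\|\le\kappa d$. Let $P$ and $Q$ project onto the orthogonal complements of its column and row spaces.*

*(1) There is a holomorphic function $\rho$ on $\{W\in\mathbb C^{N\times T}:\|W\|<d/4\}$ with $|\rho(W)|\le C_{r,\kappa}\|W\|^3/d$, such that for real $W$,*

$$\sum_{j>r}s_j^2(S+W)=\|PWQ\|_F^2+\rho(W).$$

*(2) For real $W$ with $\|W\|<d/4$, we have $s_{r+j}(S+W)\le s_j(PWQ)+2\|W\|^2/d$.*

If $r=0$, both statements hold with $P,Q$ equal to the identity and with no error terms.

## 5. Proofs of Theorems 2.1, 2.2 and 2.3

### 5.1. Singular values

We start with upper bounds on deformed norms. Put $h=N^{-a/2}$.

**Lemma 5.1.** *(1) Let $w$ be regular, let $\delta\in(0,1)$, and let $A$ be deterministic with $\|A\|\le(1-\delta)\sqrt{D(w)}$. With high probability,*

$$\|E+A\|\le\sqrt{p(w)}+\frac{C(1+\|A\|_F^2)}{\delta T}+N^{-a}.$$

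*(2) Let $B$ be deterministic with $\|B\|\le\tau^{-1}$, or let $B=L_k$. With high probability,*

$$\|E\pm hB\|\le s_++Ch^2.$$

*Proof.* For deterministic $M$ of the appropriate size,

$$\mathbb E[EME^*]=\frac{\operatorname{Tr}\Gamma M}{T}\Sigma,\qquad \mathbb E[E^*ME]=\frac{\operatorname{Tr}\Sigma M}{T}\Gamma,\qquad \mathbb E[EME]=\frac{\Sigma M^*\Gamma}{T}. \tag{5.1}$$

We will apply Lemma 4.3 with random part $\mathbf E$ or $\mathbf E\pm h\mathbf L_k$. By (5.1) and the triangle inequality in $L^2$, both $\|\mathbb E\mathbf E^2\|$ and $\|\mathbb E\mathbf L_k^2\|$ are bounded, so $\sigma\le C$. The linear maps $Z\mapsto E$ and $Z\mapsto L_k$ have norm $O(N^{-1/2})$ with respect to the Frobenius norm. Hence $v\le CN^{-1/2}$ and $\varrho\le CN^{-\phi}$. With $x=\log^2N$, the error term in Lemma 4.3 is at most $N^{-a}$.

For a block matrix $M$ with diagonal blocks $M_1,M_2$, put

$$\mathcal S_0(M)=T^{-1}\operatorname{diag}\big(\operatorname{Tr}(\Gamma M_2)\,\Sigma,\ \operatorname{Tr}(\Sigma M_1)\,\Gamma\big).$$

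By (5.1), $\mathbb E[\mathbf EM\mathbf E]=\mathcal S_0(M)+O(\|M\|/T)$ in operator norm. Define

$$J=\operatorname{diag}(J_1,J_2)=\sqrt{p(w)}\,\operatorname{diag}(1-\Sigma/\ell_1,\ 1-\Gamma/\ell_2).$$

Then $\|J^{-1}\|\le C$ because $w$ is regular, and (4.4) gives

$$J+\mathcal S_0(J^{-1})=\sqrt{p(w)}\,I. \tag{5.2}$$

(1) We have $\|J^{-1/2}\mathbf AJ^{-1/2}\|\le\|A\|/\sqrt{D(w)}\le1-\delta$. So $M=(J-\mathbf A)^{-1}$ is positive definite, and $\|M\|\le C/\delta$. Write

$$M=J^{-1}+J^{-1}\mathbf AJ^{-1}+J^{-1}\mathbf AM\mathbf AJ^{-1}.$$

The second term has zero diagonal blocks, so $\mathcal S_0$ annihilates it. The third term has trace norm at most $C\|A\|_F^2/\delta$. By (5.2),

$$M^{-1}+\mathbf A+\mathbb E[\mathbf EM\mathbf E]=\sqrt{p(w)}\,I+O\Big(\frac{1+\|A\|_F^2}{\delta T}\Big).$$

Lemma 4.3 now gives the claim.

(2) For deterministic $B$, apply (1) with $w=w_+$, $\delta=1/2$ and $A=\pm hB$, noting that $\|A\|_F^2\le Ch^2T$.

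Now let $B=L_k$ and $w=w_+$. It suffices to treat the plus sign. By the Cauchy–Schwarz inequality, the maps

$$\mathcal S_1(M)=\mathbb E[\mathbf EM\mathbf L_k+\mathbf L_kM\mathbf E],\qquad \mathcal S_2(M)=\mathbb E[\mathbf L_kM\mathbf L_k]$$

satisfy $\|\mathcal S_i(M)\|\le C\|M\|$.

The matrix $J'=\mathcal S_1(J^{-1})$ is block diagonal. Recall that $\Gamma$ and $J_2$ are diagonal, while each $\Psi_{kl}$ has zero diagonal. By (5.1), every term in the first block of $J'$ carries the factor $\operatorname{Tr}(\Gamma J_2^{-1}\Psi_{kl}^*)=0$. The second block is

$$\sum_l\frac{\operatorname{Tr}(\Sigma J_1^{-1}\Phi_{kl})}{T}\,(\Gamma\Psi_{kl}+\Psi_{kl}^*\Gamma),$$

which has zero diagonal. It follows that $\mathcal S_0(J^{-1}J'J^{-1})=0$.

Take the block diagonal matrix $M=(J-hJ')^{-1}=J^{-1}+hJ^{-1}J'J^{-1}+O(h^2)$. It is positive definite, and $\mathbb E[\mathbf EM\mathbf E]=\mathcal S_0(M)$. Moreover,

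$$M^{-1}+(\mathcal S_0+h\mathcal S_1+h^2\mathcal S_2)(M)=J-hJ'+\mathcal S_0(J^{-1})+hJ'+O(h^2)=s_+I+O(h^2).$$

Lemma 4.3 completes the proof, since $N^{-a}=h^2$. ∎

**Lemma 5.2.** *Let $A$ be deterministic with $\|A\|_F\le CN^{\epsilon}$. With high probability, for all $j$,*

$$s_j^2(E+A)\le\lambda_++s_j^2(A)+\Delta_+\mathbf 1\big(s_j^2(A)>D_+/4\big)+CN^{\epsilon-a}.$$

*Proof.* Let $A'$ be $A$ with its $j-1$ largest singular values set to zero. Then $s_j(E+A)\le\|E+A'\|$ and $\|A'\|=s_j(A)$. So it suffices to treat $j=1$.

Let $\delta=N^{-1/4}$. If $\|A\|\le(1-\delta)\sqrt{D_+}$, apply Lemma 5.1(1) with $w=w_+$. Otherwise $\|A\|^2>D_+/4$, and by Lemma 4.4 there is $w<w_+$ with $(1-\delta)^2D(w)=\|A\|^2$. For this $w$,

$$p(w)\le\lambda_++\|A\|^2+\Delta_++CN^{2\epsilon-1/4}.$$

Square the bound of Lemma 5.1(1), using $\sqrt{p(w)}\le CN^\epsilon$. ∎

### 5.2. Singular vectors

Let $\tilde H=\mathbf S+\mathbf E$. For a unit vector $u$, let $\nu_u$ be the spectral measure of $\tilde H$ at $u$. The next lemma follows the treatment of the non-outlier singular vectors in [10].

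**Lemma 5.3.** *Let $u$ be a deterministic unit vector. With high probability, for all $|x-s_+|\le N^{-4\epsilon}$ and $0<\eta\le N^{-4\epsilon}$,*

$$\nu_u([x-\eta,x+\eta])\le C\big(N^{-3\epsilon/2}\eta+N^{-1+\epsilon/4}\big). \tag{5.3}$$

*Proof.* By monotonicity in $\eta$, we may assume $\eta\ge N^{-1+\epsilon/4}$. Write $\mathbf S=U\Theta U^*$, where $U$ has $2r$ orthonormal columns and $\|\Theta^{-1}\|\le CN^{-1/2}$. For $\zeta=x+i\eta$ and $G=G(\zeta)$, the Woodbury identity gives

$$(\tilde H-\zeta)^{-1}=G-GU(\Theta^{-1}+U^*GU)^{-1}U^*G.$$

Apply (4.1) with $\epsilon'=\epsilon/8$ to $u$ and the columns of $U$. The errors are at most

$$\psi:=CN^{\epsilon/8}\big(N^{-2\epsilon}+(N\eta)^{-1}\big)=o(1).$$

Since $U^*\Pi U\le-c$, we obtain

$$\langle u,(\tilde H-\zeta)^{-1}u\rangle=\big\langle u,\big(\Pi-\Pi U(U^*\Pi U)^{-1}U^*\Pi\big)u\big\rangle+O(\psi).$$

The main term is real. Therefore

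$$\nu_u([x-\eta,x+\eta])\le2\eta\operatorname{Im}\langle u,(\tilde H-\zeta)^{-1}u\rangle\le C\eta\psi,$$

which implies (5.3). ∎

Summing (5.3) over order $N$ directions loses too much. Matrices of full rank are handled by the next lemma instead.

**Lemma 5.4.** *Let $B$ be as in Lemma 5.1(2). With high probability, for all $\mu$ with $|\mu-s_+|\le N^{-a}$,*

$$\pm\mathbf B\le Ch+Ch^{-3}|\tilde H-\mu|.$$

*Proof.* By Lemma 5.1(2), every vector $f$ satisfies

$$h|\langle f,\mathbf Bf\rangle|\le\langle f,(s_+-\mathbf E)f\rangle+Ch^2\|f\|^2. \tag{5.4}$$

Suppose that $f$ lies in the spectral subspace $\{|\tilde H-\mu|\le h^2\}$. Then $\|\mathbf Sf\|\le\|\tilde Hf\|+\|\mathbf Ef\|\le C\|f\|$. The nonzero eigenvalues of $\mathbf S$ have modulus at least $\tau\sqrt N$, so

$$|\langle f,\mathbf Sf\rangle|\le\frac{\|\mathbf Sf\|^2}{\tau\sqrt N}\le CN^{-1/2}\|f\|^2.$$

Since $s_+-\mathbf E=(s_+-\tilde H)+\mathbf S$, the bound (5.4) yields $|\langle f,\mathbf Bf\rangle|\le Ch\|f\|^2$.

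Write a general vector as $g=f+f'$, with $f$ in this subspace and $f'$ orthogonal to it. Since $\|B\|\le C$,

$$|\langle g,\mathbf Bg\rangle|\le Ch\|f\|^2+C\|f\|\|f'\|+C\|f'\|^2\le Ch\|g\|^2+Ch^{-1}\|f'\|^2.$$

Finally, $\|f'\|^2\le h^{-2}\langle g,|\tilde H-\mu|g\rangle$. ∎

*Proof of Theorem 2.1.* Fix a singular value decomposition of each $A_k$. Put

$$\bar t=|t|+N^{-1/2},\qquad m_0=\lceil N^{1-2\epsilon}\rceil,\qquad m=\min\big(m_0,\lceil N^{2\epsilon}\bar t^{-2}\rceil\big).$$

Split $A_k=A_k^{(1)}+A_k^{(2)}+A_k^{(3)}$ according to whether the index of the singular value is at most $m$, lies in $(m,m_0]$, or exceeds $m_0$. Note that $s_i(A_k)\le\tau^{-1}i^{-1/2}$, and that $A_k^{(3)}$ does not depend on $t$.

We work on the event where the following hold:

- the bound (4.2);
- Lemma 5.3, for the $O(N)$ eigenvectors of the $\mathbf A_k$ given by these decompositions;
- Lemma 5.4, for $B=N^{1/2-\epsilon}A_k^{(3)}$ and $B=L_k$.

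This event has high probability and does not depend on $t$ or $j$. Set

$$\mu=s_j(\tilde S(0)),\qquad \Omega=|\tilde H-\mu|,\qquad \theta=N^{-2\epsilon/3}\bar t^2.$$

By (4.3), $|\mu-s_+|\le N^{-a}$.

*The first part.* Let $V=\sum_k|t_k|\,|\mathbf A_k^{(1)}|$. Then $\pm t\cdot\mathbf A^{(1)}\le V$, and

$$\|V\|\le CN^{-5\epsilon},\qquad \operatorname{Tr}V\le C\bar t\sqrt m\le C\min\big(N^{\epsilon},\ \bar tN^{1/2-\epsilon}\big).$$

The matrix $V$ is a nonnegative combination of projections $uu^*$, where each $u$ satisfies (5.3). Let $\omega=N^{-4\epsilon}$. Since $N^{-2}\le\theta\le\omega$, a dyadic decomposition gives, for each such $u$,

$$\int_{|x-\mu|\le\omega}\frac{\nu_u(dx)}{|x-\mu|+\theta}\le C\Big(N^{-3\epsilon/2}\log N+\frac{N^{-1+\epsilon/4}}{\theta}\Big).$$

Split $(\Omega+\theta)^{-1}$ into its parts on $\{\Omega>\omega\}$ and $\{\Omega\le\omega\}$. Bound the contribution of the first in operator norm, and that of the second by its trace. Using $N^{-1/2}\le\bar t$, we get

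$$\begin{aligned}\|V^{1/2}(\Omega+\theta)^{-1}V^{1/2}\|&\le\frac{\|V\|}{\omega}+C\operatorname{Tr}V\Big(N^{-3\epsilon/2}\log N+\frac{N^{-1+\epsilon/4}}{\theta}\Big)\\&\le C\big(N^{-\epsilon}+N^{-\epsilon/2}\log N+N^{-\epsilon/12}\big).\end{aligned}$$

Hence $V\le(\Omega+\theta)/4$ for large $N$.

*The second part.* This part vanishes unless $m<m_0$, in which case $m\ge N^{2\epsilon}\bar t^{-2}$. So

$$\|t\cdot A^{(2)}\|\le CN^{-\epsilon}\bar t^2\le\theta.$$

*The third part and the predetermined part.* Lemma 5.4 gives

$$\pm t\cdot\big(\mathbf A^{(3)}+N^{-1/2}\mathbf L\big)\le C\bar tN^{-1/2+\epsilon}(h+h^{-3}\Omega)\le\theta+\Omega/4.$$

Here we used $h=N^{-10\epsilon}$ and $31\epsilon<1/2$.

Adding the three bounds gives $\pm t\cdot\mathbf B\le3\theta+\Omega/2$. By Lemma 4.5, $|s_j(\tilde S(t))-\mu|\le3\theta$. This implies (2.1) for large $N$. ∎

### 5.3. Least squares estimators

Let $P,Q$ be the projections of Lemma 4.6 for the factor matrix $S$. For this matrix, $d\ge\tau\sqrt N$ and $\kappa=\tau^{-2}$.

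*Proof of Theorems 2.2 and 2.3(1).* We first show that

$$|\langle B_k,E\rangle|+|\langle PB_kQ,E\rangle|=O_P(N^{-1/2}). \tag{5.5}$$

The variables $\langle A_k,E\rangle$ and $\langle PA_kQ,E\rangle$ are centered and have variance $O(1/T)$. Next, $\langle L_k,E\rangle$ is a quadratic form in the $NT$ entries of $Z$. Its matrix has operator norm $O(1/T)$, hence Frobenius norm $O(1)$, so its variance is $O(1)$. By (5.1), its mean is

$$T^{-1}\sum_l\operatorname{Tr}(\Sigma\Phi_{kl})\operatorname{Tr}(\Gamma\Psi_{kl})=0.$$

Finally, $L_k-PL_kQ$ has rank at most $2r$, so $\langle L_k-PL_kQ,E\rangle=O_P(1)$. This proves (5.5).

We may therefore work on an event of probability $1-o(1)$ where (1.5), (2.1) and (4.2) hold, and where the left side of (5.5) is at most $N^{-1/2+\epsilon}$. All estimates below are uniform in $r\le R\le\bar R$. Since $t\cdot B-P(t\cdot B)Q$ has rank at most $2r$, condition (1.5) gives

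$$\|P(t\cdot B)Q\|_F^2-\|P(t\cdot B)Q\|_{(R-r)}^2\ge\tau|t|^2. \tag{5.6}$$

*Step 1: large $t$.* This is the consistency argument of [17]. Let $n=R+r$. Since $S$ has rank $r$ and $\|\cdot\|_{(n)}$ satisfies the triangle inequality,

$$\begin{aligned}\mathcal L_R(t)&\ge\|E-t\cdot B\|_F^2-\big(\|t\cdot B\|_{(n)}+\sqrt n\,\|E\|\big)^2\\&\ge\|E\|_F^2+\tau|t|^2-C\sqrt{n+1}\,|t|-Cn.\end{aligned}$$

Also $\mathcal L_R(0)\le\|E\|_F^2$. Thus minimizers exist, and

$$\mathcal L_R(t)\le\mathcal L_R(0)\quad\Longrightarrow\quad|t|\le C\sqrt{R+1}\le N^\epsilon. \tag{5.7}$$

*Step 2: intermediate $t$.* Let $|t|\le N^\epsilon$. The matrix $A(t)=P(t\cdot A)Q$ is deterministic. It differs from $P(t\cdot B)Q$ by $O(N^{\epsilon-1/2})$ in operator norm. Multiplication by projections does not increase singular values, so Lemma 4.6(2) gives

$$s_{r+j}(\tilde S(t))\le s_j(E-A(t))+CN^{2\epsilon-1/2}.$$

Apply Lemma 5.2 to $-A(t)$ on an $N^{-1}$-net of the ball $|t|\le N^\epsilon$. The net has polynomial size, and singular values are Lipschitz. So with high probability, for all $t$ in the ball and all $j\le R-r$,

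$$s_{r+j}^2(\tilde S(t))\le\lambda_++s_j^2(P(t\cdot B)Q)+\Delta_+\mathbf 1\big(s_j^2(A(t))>D_+/8\big)+CN^{\epsilon-a}. \tag{5.8}$$

Since $\|A(t)\|_F\le C|t|$, at most $C|t|^2$ of the indicators are nonzero. We choose $c_*$ so small that all of them vanish when $|t|\le c_*$.

By Lemma 4.6(1),

$$\mathcal L_r(t)-\mathcal L_r(0)=\|P(t\cdot B)Q\|_F^2+O(N^{3\epsilon-1/2}).$$

Combining this with (1.6), (4.3), (5.6) and (5.8), we obtain

$$\mathcal L_R(t)-\mathcal L_R(0)\ge\big(\tau-C\Delta_+\mathbf 1(|t|>c_*,\ R>r)\big)|t|^2-CN^{-18\epsilon}. \tag{5.9}$$

Let $\hat t$ be one of the following:

- a minimizer of $\mathcal L_R$ over $|t|\le c_*$;
- a global minimizer of $\mathcal L_r$;
- a global minimizer of $\mathcal L_R$, in the case $\limsup\Delta\le0$.

In each case, (5.7) and (5.9) imply $|\hat t|\le N^{-5\epsilon}$ for large $N$.

*Step 3: small $t$.* On the complex ball $|t|\le2$, the function $t\mapsto\rho(E-t\cdot B)$ is holomorphic and bounded by $CN^{-1/2}$. By Cauchy's estimates, its first and second derivatives are $O(N^{-1/2})$ for $|t|\le1$. Lemma 4.6(1) and (5.5) then give

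$$\mathcal L_r(t)-\mathcal L_r(0)=t^*\mathcal Wt-2\xi^*t+O(N^{-1/2}|t|^2).$$

Here $\mathcal W_{kl}=\langle PB_kQ,PB_lQ\rangle$, and the vector $\xi=O_P(N^{-1/2})$ does not depend on $t$ or $R$. By (5.6), $\mathcal W\ge\tau$.

Now use Theorem 2.1 and $\bar R\le N^{\epsilon/4}$. For $|t|\le N^{-5\epsilon}$,

$$\mathcal L_R(t)-\mathcal L_R(0)=t^*\mathcal Wt-2\xi^*t+O\big(N^{-\epsilon/4}(|t|^2+N^{-1})\big).$$

Let $t_0=\mathcal W^{-1}\xi=O_P(N^{-1/2})$. With probability $1-o(1)$ we have $|t_0|\le N^{-5\epsilon}$, and then $\mathcal L_R(\hat t)\le\mathcal L_R(t_0)$. This gives

$$\tau|\hat t-t_0|^2\le CN^{-\epsilon/4}\big(|\hat t-t_0|^2+|t_0|^2+N^{-1}\big).$$

Hence $|\hat t-t_0|=O_P(N^{-1/2-\epsilon/8})$, uniformly in $R$ and in the choice of $\hat t$. Since $\sqrt{NT}(\beta-\beta^0)=\sqrt T\,t$, both theorems follow. ∎

*Proof of Theorem 2.3(2).* As in the example of [17], we align the regressor with the directions of largest variance. Let $u$ and $v$ be top unit eigenvectors of $\Sigma$ and $\Gamma$. Choose a factor matrix as in Assumption 1.2 with $Pu=u$ and $Qv=v$. Let $B_0$ be a deterministic matrix with entries $\pm(NT)^{-1/2}$ and $\|B_0\|\le CN^{-1/2}$. A typical random sign matrix has this property. Take

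$$B=uv^*+\vartheta B_0,\qquad X=\sqrt{NT}\,B,$$

where the constant $\vartheta\in(0,1)$ is chosen below. Then (1.5) holds with constant $\vartheta^2/2$, and $\|PBQ\|_F^2=1+\vartheta^2+o(1)$.

Fix a large constant $t_1$. Put $W=E+t_1B$, so that $\tilde S(-t_1)=S+W$, and let $E'=PEQ$. Apply Lemma 4.6(1) to the rank one matrix $t_1uv^*$ with perturbation $E'$. On the event (4.2), this gives

$$s_1^2(t_1uv^*+E')\ge t_1^2+2t_1u^*E'v+\|E'^*u\|^2+\|E'v\|^2-(u^*E'v)^2-\frac{C_1}{t_1},$$

where $C_1$ does not depend on $t_1$ or $\vartheta$.

For deterministic unit vectors $f,g$, we have $f^*Eg=O_P(N^{-1/2})$. Each of the vectors $Z^*u$ and $Zv$ has independent standardized entries with bounded fourth moments. By Chebyshev's inequality,

$$\|E'^*u\|^2=\frac{\|\Sigma\|\operatorname{Tr}\Gamma}{T}+o_P(1),\qquad \|E'v\|^2=\frac{\|\Gamma\|\operatorname{Tr}\Sigma}{T}+o_P(1).$$

Since $\|B_0\|\to0$, it follows that

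$$s_1^2(PWQ)\ge t_1^2+\lambda_++\Delta-C_1/t_1-o_P(1). \tag{5.10}$$

Let $W_1$ be a best rank one approximation of $PWQ$. By Lemma 4.6(1), now applied to $S$, and by (5.5),

$$\begin{aligned}\mathcal L_{r+1}(-t_1)&\le\sum_{j>r}s_j^2(S+W-W_1)\\&=\|E'\|_F^2+t_1^2(1+\vartheta^2)-s_1^2(PWQ)+o_P(1).\end{aligned}$$

For $r+1<j\le R$, Weyl's inequalities give $s_j(S+W)\ge s_{j+r+1}(E)-o(1)=s_+-o_P(1)$. Also, by (4.3) and Lemma 4.6(1),

$$\mathcal L_R(0)=\|E'\|_F^2-(R-r)\lambda_++o_P(1).$$

Combining these with (5.10), we find

$$\mathcal L_R(-t_1)-\mathcal L_R(0)\le t_1^2\vartheta^2+C_1/t_1-\Delta+o_P(1).$$

Choose $t_1$ with $C_1/t_1\le\delta/4$, and then $\vartheta$ with $t_1^2\vartheta^2\le\delta/4$. The right side is then at most $-\delta/2+o_P(1)$.

On the other hand, (5.9) shows that $\mathcal L_R(t)-\mathcal L_R(0)\ge-o(1)$ for all $|t|\le c_*$. So with probability $1-o(1)$, every global minimizer satisfies $|t|>c_*$. The upper bound is (5.7). ∎

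## Supplement: auxiliary proofs

*Proof of Proposition 3.1.* Evaluate all quantities at $w=w_+$. By (4.4), $w\ell_1\ge T^{-1}\operatorname{Tr}\Sigma$ and $w\ell_2\ge T^{-1}\operatorname{Tr}\Gamma$. If $\Gamma=I$, then $w\ell_2=1+w$, so

$$\lambda_+=\ell_1+w\ell_1\ge\|\Sigma\|+T^{-1}\operatorname{Tr}\Sigma.$$

If $\Sigma=I$, then $w\ell_1=y+w$, so $\lambda_+\ge y\|\Gamma\|+T^{-1}\operatorname{Tr}\Gamma$. In both cases $\Delta\le0$. Multiples of the identity follow by scaling.

In general, let $\bar\sigma$ and $\bar\gamma$ be the average eigenvalues of $\Sigma$ and $\Gamma$. Chebyshev's sum inequality gives

$$w\ell_1=\frac1T\operatorname{Tr}\Sigma+\frac1T\operatorname{Tr}\Sigma^2(\ell_1-\Sigma)^{-1}\ge\bar\sigma(y+w).$$

Likewise $w\ell_2\ge\bar\gamma(1+w)$. Hence

$$\lambda_+\ge\bar\sigma\bar\gamma\,\frac{(y+w)(1+w)}{w}\ge\bar\sigma\bar\gamma(1+\sqrt y)^2,$$

and (3.1) implies $\Delta\le0$. ∎

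*Proof of Lemma 4.1.* Put $b=N^{1/2-\phi}$ and $q=\tau^{-1}b^{-4-\tau}$. For a single entry $z$, Markov's inequality gives $\mathbb P(|z|>b)\le q$. Using extra randomness, choose an event $\mathcal A\supset\{|z|>b\}$ of probability exactly $q$. By Jensen's inequality,

$$\mathbb E[|z|^i\mid\mathcal A]\le b^i\qquad(1\le i\le4).$$

Let $\mu$ and $s^2$ be the mean and variance of $z$ given $\mathcal A$. Set $z'=z$ off $\mathcal A$. On $\mathcal A$, set $z'=\mu\pm s$ with an independent fair sign.

The first two moments are unchanged, and $|z'|\le2b$. The third moment changes by $O(qb^3)=O(b^{-1-\tau})$, and the fourth by $O(b^{-\tau})$. Carry out this construction independently for all entries. Our choice of $\phi$ gives $(4+\tau)(1/2-\phi)>2$ and $(1+\tau)(1/2-\phi)>1/2$. Hence $NTq\to0$ and $b^{-1-\tau}=o(N^{-1/2})$. ∎

*Proof of Lemma 4.4.* Continuity is clear. As $w\downarrow0$, we have $\ell_i\to\infty$, $w\ell_1\to T^{-1}\operatorname{Tr}\Sigma$ and $w\ell_2\to T^{-1}\operatorname{Tr}\Gamma$. Hence $D\to\infty$.

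Let $g_i=T^{-1}\operatorname{Tr}\Sigma(\ell_1-\Sigma)^{-i}$. Then $w=g_1$ and $d\ell_1/dw=-1/g_2$. By the Cauchy–Schwarz inequality,

$$\frac{d^2}{dw^2}(w\ell_1)=\frac{2(g_1g_3-g_2^2)}{g_2^3}\ge0.$$

The same holds for $w\ell_2$. Therefore

$$p(w)-D(w)=\|\Sigma\|\,w\ell_2+\|\Gamma\|\,w\ell_1-\|\Sigma\|\|\Gamma\|\,w$$

is convex in $w$. It tends to $\lambda_++\Delta$ as $w\downarrow0$, and it equals $\lambda_+-D_+$ at $w_+$. So it is at most $\lambda_++\Delta_+$ on $(0,w_+]$. ∎

*Proof of Lemma 4.5.* The functions $f_\pm(x)=x\pm\frac12|x-\mu|$ are increasing and fix $\mu$. Hence $\lambda_j(f_\pm(H))=\mu$. By assumption,

$$f_-(H)-\theta\le H+V\le f_+(H)+\theta.$$

The claim follows from the monotonicity of eigenvalues. ∎

*Proof of Lemma 4.6.* (1) By scaling, assume $d=1$. For complex $W$, the symbol $*$ still denotes the transpose, without conjugation.

The circle with diameter $[1/2,\kappa+1/2]$ has distance at least $1/2$ from the spectrum of $\mathbf S$. For $\|W\|<1/4$, let $\mathcal P(W)$ be the Riesz projection of $\mathbf S+\mathbf W$ for this circle. It is holomorphic in $W$, has rank $r$, and has norm at most $C_\kappa$. Put $M=S+W-PWQ$, which has rank at most $2r$, and define

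$$\rho(W)=\operatorname{Tr}M^*M-\operatorname{Tr}\big[(\mathbf S+\mathbf W)^2\mathcal P(W)\big].$$

This function is holomorphic and bounded by $C_{r,\kappa}$. For real $W$, its two terms equal $\|S+W\|_F^2-\|PWQ\|_F^2$ and $\|S+W\|_{(r)}^2$. This gives the stated identity.

Near $S$, the real matrices of rank $r$ form a smooth manifold, and $W\mapsto PWQ$ is the projection onto its normal space at $S$. So the squared distance from $S+xW$ to this manifold is $x^2\|PWQ\|_F^2+O(|x|^3)$ as $x\to0$. The Taylor terms of $\rho$ of degree at most two therefore vanish on real matrices, and hence identically. The Schwarz lemma along complex lines gives $|\rho(W)|\le C_{r,\kappa}\|W\|^3$.

(2) Let $\hat P=\operatorname{diag}(P,Q)$. Take a unit vector $g$ orthogonal to the $r$ positive eigenvectors of $\mathbf S$ and to the top $j-1$ eigenvectors of $\hat P\mathbf W\hat P$. With $x=\|(1-\hat P)g\|$,

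$$\langle g,(\mathbf S+\mathbf W)g\rangle\le s_j(PWQ)+2\|W\|x-(d-\|W\|)x^2\le s_j(PWQ)+\frac{2\|W\|^2}{d}.$$

The Courant–Fischer theorem gives the claim. ∎
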